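\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\bF{\mathbf{F}}
\def\bX{\mathbf{X}}
\def\bY{\mathbf{Y}}
\def\bT{\mathbf{T}}
\def\bn{\mathbf{n}}
\def\bx{\mathbf{x}}
\def\bv{\mathbf{v}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cC{\mathcal{C}}
\def\n{\nabla}
\def\on{\overline{\nabla}}
\def\oRm{\overline{\mathrm{Rm}}}
\def\oRic{\overline{\mathrm{Ric}}}
\def\la{\langle}
\def\ra{\rangle}
\def\p{\partial}
\def\e{\epsilon}
\def\sn{\operatorname{sn}}
\newcommand{\tn}[1]{|||#1|||}

\begin{document}

\title[Prescribed mean curvature flow]{Prescribed mean curvature flow in Lorentz manifolds without bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
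Tam proved short time existence of the prescribed mean curvature flow from a complete noncompact spacelike hypersurface, assuming bounded geometry of the hypersurface and of the spacetime. We show that in a globally hyperbolic spacetime the flow starts from any achronal spacelike hypersurface, provided the spacetime extends a definite distance on both sides of it and, along its normal geodesics, the Ricci curvature is bounded below and the prescribed function is bounded. The existence time is explicit and sharp. In particular, Ecker's long time existence theorem in Minkowski space holds in all timelike geodesically complete globally hyperbolic spacetimes with timelike Ricci curvature bounded below. We also remove the bounds on the second fundamental form from Tam's short time theorem, and the Ricci condition from his long time theorem and from his convergence theorem for monotone flows.
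\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Ecker and Huisken \cite{EH} used the prescribed mean curvature flow to construct compact spacelike hypersurfaces of prescribed mean curvature, and Gerhardt \cite{G} removed their energy and monotonicity conditions. For noncompact hypersurfaces in Minkowski space, Ecker \cite{E2} proved that the mean curvature flow from any entire spacelike graph exists for all time. See Aarons \cite{Aa} for a forcing term and Lambert--Lotay \cite{LL} for higher codimension. In curved spacetimes the noncompact results of Ecker \cite{E1}, Kr\"oncke et al.\ \cite{K} and Gentile--Vertman \cite{GV} concern asymptotically flat or warped product metrics. Tam \cite{T} treated general Lorentz manifolds. He assumes bounds for the tilt factor and for all derivatives of the second fundamental form, the ambient curvature and the prescribed function. The purpose of this work is to prove existence without bounded geometry.

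We use the notation of \cite{T}. Let $(N^{n+1},G)$, $n\ge1$, be a time oriented Lorentz manifold with connection $\on$ and curvatures $\oRm$, $\oRic$, and let $\cH$ be a function on $N$. All data are smooth, and hypersurfaces are connected and have no boundary unless we say otherwise. A \emph{time function} $\tau$ has past directed timelike gradient. It determines the lapse $\alpha=(-\la\on\tau,\on\tau\ra)^{-1/2}$, the unit field $\bT=-\alpha\on\tau$, and the Riemannian metric $G_E=G+2\bT^\flat\otimes\bT^\flat$ with norm $\tn{\cdot}$. A spacelike hypersurface with future unit normal $\nu$ has second fundamental form $A=\on\nu$, mean curvature $H=\operatorname{tr}A$, height $u=\tau|_M$ and tilt factor $\kappa=-\la\nu,\bT\ra$.

The equation to be studied is
\begin{equation}\label{e-mcf}
\frac{\p\bF}{\p s}=(H-\cH)\nu,\qquad \bF(\cdot,0)=\bX_0,
\end{equation}
where each $\bF(\cdot,s):M\to N$ is a spacelike immersion, denoted by $M_s$. By a \emph{flow} we mean a solution up to tangential motion, that is, $(\p_s\bF)^\perp=(H-\cH)\nu$. This is the usual notion for evolving graphs.

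For $K\subset N$ write $J(K)=J^+(K)\cup J^-(K)$. Let $d$ be the Lorentzian distance. For an embedded achronal spacelike hypersurface $M_0$, let $\cD(M_0)$ be its domain of dependence, and let
$$
\delta(q)=\sup_{p\in M_0}\max\{d(p,q),d(q,p)\}
$$
be the distance from $M_0$. A \emph{flow by Cauchy hypersurfaces} is one in which each $\bF(\cdot,s)$ is an embedding onto a Cauchy hypersurface. Our main result is the following.

\begin{thm}\label{t-main}
Let $N$ be globally hyperbolic and let $M_0\subset N$ be an embedded achronal spacelike hypersurface with future unit normal $\bn$. Let $0<a\le\infty$ and $k,h\ge0$. Assume:
\begin{enumerate}
\item[(i)] $J(K)\cap\{\delta\le r\}$ is compact for all compact $K\subset M_0$ and all $r<a$;
\item[(ii)] along each geodesic $\gamma(t)=\exp_p(t\bn)$, $p\in M_0$, we have $\oRic(\gamma',\gamma')\ge-nk^2$ and $|\cH|\le h$ for $|t|<a$.
\end{enumerate}
Put
$$
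\beta(t)=nk\coth(kt)+h,\qquad S=\int_0^a\frac{dt}{\beta(t)},
$$
where $k\coth(kt)=1/t$ if $k=0$. Then there is a smooth flow on $[0,S)$, starting from $M_0$, by spacelike Cauchy hypersurfaces of $\cD(M_0)$. It satisfies
\begin{equation}\label{e-r}
\delta\le r(s)\ \text{ on }M_s,\qquad\text{where}\quad \int_0^{r(s)}\frac{dt}{\beta(t)}=s .
\end{equation}
For every $n,k,h$ and every finite $a$, the number $S$ cannot be replaced by a larger one.
\end{thm}

The hypersurface $M_0$ need not be complete or closed, and there is no assumption on its tilt or its second fundamental form. Condition (i) says that causal curves from $M_0$ cannot leave the spacetime before they reach distance $a$. Neither bound in (ii) can be omitted; see subsection \ref{ss-necessary}. If $k=h=0$, then $S=a^2/2n$ and $r(s)=\sqrt{2ns}$.

\begin{cor}\label{c-complete}
Let $N$ be globally hyperbolic and timelike geodesically complete, with $\oRic(w,w)\ge-c$ for all unit timelike $w$, and let $\cH$ be bounded. Then from every embedded achronal spacelike hypersurface $M_0$ there is a flow by Cauchy hypersurfaces of $\cD(M_0)$ defined for all $s\ge0$.
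\end{cor}

For entire graphs in Minkowski space and $\cH=0$ this is the existence theorem of \cite{E2}. Next we turn to the setting of \cite[Theorem 1.1]{T}, where $M_0$ is immersed and $N$ need not be globally hyperbolic.

\begin{thm}\label{t-short}
Let $N$ have a time function $\tau$, and let $\bX_0:M\to N$ be a spacelike immersion with complete induced metric $g_0$. Assume:
\begin{enumerate}
\item[(i)] $\bX(t,p)=\exp_{\bX_0(p)}(t\bn)$ is defined on $(-a,a)\times M$, with image $\Omega$;
\item[(ii)] $\tn{\on\bT}\le c$ on $\Omega$, and $\kappa\le v_0$ on $M_0$;
\item[(iii)] $\oRic(\p_t\bX,\p_t\bX)\ge-c$, and $|\cH|\le c$ on $\Omega$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] There is a flow from $\bX_0$ on $M\times[0,\e]$, where $\e=\e(n,a,c,v_0)>0$. Each $M_s$ is a graph over all of $M_0$ along the integral curves of $\bT$, of height at most $C\sqrt s$.
\item[(b)] Suppose also that $\tn{\on^m\oRm}$ and $\tn{\on^m\cH}$ are bounded on $\Omega$ for each $m\ge0$. Then, for a smaller $\e$ depending also on these bounds, the flow can be reparametrized to solve \eqref{e-mcf}, each $M_s$ is complete, and
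$$
\kappa\le C,\qquad |\n^mA|\le C_m\,s^{-(m+1)/2}\quad(m\ge0).
$$
If all $\n^mA$ are bounded on $M_0$, then they are bounded on $M\times[0,\e]$.
\end{enumerate}
\end{thm}

Under the bounds in (b), condition (iii) is automatic after decreasing $a$ and increasing $c$, by \cite[Lemma 2.2]{T}. So (b) is \cite[Theorem 1.1]{T} without its hypothesis on $A$, and the last sentence of (b) recovers that theorem. Part (a) dispenses with the bounds on $\on^m\oRm$ and on the derivatives of $\cH$ as well.

To state the long time results, let $(\tau_-,\tau_+)$ be the range of $\tau$. A \emph{slab} is a set $\{\tau_1\le\tau\le\tau_2\}$ with $\tau_-<\tau_1<\tau_2<\tau_+$. Let $H_\tau$ be the mean curvature of the level sets of $\tau$. The standing assumptions \cite[(1.3), (1.4)]{T} are:
\begin{enumerate}
\item[(B)] There is a function $\rho>0$ whose sublevel sets meet each slab in a compact set, and on each slab $\alpha$, $\on\log\alpha$, $\on\bT$, $\on^2\bT$, $\on\rho$, $\on^m\oRm$ and $\on^m\cH$ $(m\ge0)$ are bounded.
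\end{enumerate}

\begin{thm}\label{t-long}
Let $M_0$ lie in a slab. In each of the following cases there is a flow from $M_0$ on an interval $[0,s_*)$, $s_*>0$, such that either $s_*=\infty$ or the image of the flow lies in no slab.
\begin{enumerate}
\item[(a)] $M_0$ and the level sets of $\tau$ are spacelike Cauchy hypersurfaces, and $\alpha^{-1}(H_\tau-\cH)$ is bounded on each slab. Here the $M_s$ are Cauchy hypersurfaces. If $\tau_\pm=\pm\infty$ and the bound is uniform on $N$, then $s_*=\infty$.
\item[(b)] {\rm(B)} holds, and $M_0$ is a complete immersed spacelike hypersurface with $\sup\kappa<\infty$ and $\inf\alpha>0$. Here the flow solves \eqref{e-mcf} and the $M_s$ are complete. Moreover $\kappa$ is bounded on compact subintervals of $[0,s_*)$, and each $\n^mA$ on compact subintervals of $(0,s_*)$.
\end{enumerate}
\end{thm}

Part (b) is \cite[Theorem 1.2]{T} without the lower Ricci bound and without the initial bounds on $\n^mA$. Part (a) gives long time existence of the mean curvature flow of every bounded entire spacelike graph in a Lorentzian product with complete base, even if the slope tends to $1$ at infinity. This settles the existence part of a question in the introduction of \cite{K}.

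\begin{thm}\label{t-conv}
Assume {\rm(B)}. Let $\bF$ solve \eqref{e-mcf} on $M\times[0,\infty)$, with image in a slab, and with $\kappa$ and all $\n^mA$ bounded on bounded time intervals. Suppose $M_0$ is complete and $H\ge\cH$ on $M_0$. Then $\bF(\cdot,s)$ converges smoothly on compact sets, as $s\to\infty$, to a complete spacelike immersion with mean curvature $\cH$.
\end{thm}

In \cite[Theorem 1.4]{T} it is assumed in addition that $\cH$ is nonnegative and monotone, that $\oRic\ge0$ on timelike vectors, and that the $M_s$ are embedded. The conclusion there is Hausdorff convergence of a subsequence, and convergence of the maps and completeness of the limit are left open.

Let us comment on the proofs. The main new tool is Theorem \ref{t-interior}, an interior estimate of the tilt factor which needs no energy condition and no bound on $H$. Interior estimates in curved spacetimes, localized by a time function, are due to Bartnik \cite{B2} in the elliptic case and to Ecker \cite{E3} for the mean curvature flow. We instead use a cutoff on the tangent bundle which is constant along causal geodesics, together with the doubly exponential weight of Gerhardt \cite{G}. As in \cite{E2,K}, the flow is a limit of solutions of Dirichlet problems. The boundary estimate for these follows Bartnik \cite{B1}, and the barrier in Lemma \ref{l-horizon} is modelled on the conical barriers of Bartnik--Simon \cite{BS}. We do not address uniqueness. In the generality of Theorem \ref{t-main} we do not claim that $M_s$ is complete, or that the tangential motion can be removed globally.

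The paper is arranged as follows. Section \ref{s-tilt} contains the tilt estimates. Theorems \ref{t-main} and \ref{t-short} are proved in section \ref{s-short}, Corollary \ref{c-complete} and Theorem \ref{t-long} in section \ref{s-long}, and Theorem \ref{t-conv} in section \ref{s-conv}. The examples in section \ref{s-ex} prove the sharpness statements.

\section{Estimates of the tilt factor}\label{s-tilt}

\subsection{Setup and preliminary results}\label{ss-setup}

Fix a time function $\tau$ and a flow. Let $e_i$ be an orthonormal frame of $M_s$, let $V=H-\cH$, and let $L=\p_s-\Delta$, where $\p_s$ is taken along the normal trajectories. At a spatial critical point of a function, its $s$-derivative does not depend on the parametrization. Hence the maximum principle for $L$ can be used in any parametrization.

For a function $f$ on $N$ the Gauss formula gives
\begin{equation}\label{e-Lf}
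Lf=-\cH\,\nu(f)-\sum_i\on^2f(e_i,e_i).
\end{equation}
We have $\tn{\nu}^2=2\kappa^2-1$ and $|\bT^\top|^2=\alpha^2|\n u|^2=\kappa^2-1$. A vector $Y$ tangent to $M_s$ can be written as
\begin{equation}\label{e-split}
Y=\mu\nu+E,\qquad |\mu|\le|Y|,\quad \tn{E}\le|Y|.
\end{equation}
Indeed, if $\mu=-\la Y,\bT\ra/\kappa$, then $E\perp\bT$ and $\tn{E}^2=\la E,E\ra=|Y|^2-\mu^2$. In particular $\tn{Y}\le3\kappa|Y|$.

Let $\psi$ be a function on the bundle of future timelike vectors $v$. Let $D_Y\psi$ be its derivative under parallel transport of $v$ in the direction $Y$, and let $\p_Y\psi$ be its derivative in the fibre. We regard $D\psi$ and $\p\psi$ as tensors depending on $v$, so that these operations can be iterated. They commute, because parallel transport is linear.

\begin{lma}\label{l-psi}
Suppose $\psi$ is homogeneous of degree one in $v$, and let $y=\psi(\nu)$. Then $\n_Yy=D_Y\psi+\p_{AY}\psi$ and
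\begin{equation}\label{e-psi}
\begin{split}
Ly={}&-|A|^2y-\cH D_\nu\psi-\p_W\psi\\
&-\sum_i\left(D^2_{e_i,e_i}\psi+2\p_{Ae_i}D_{e_i}\psi+\p^2_{Ae_i,Ae_i}\psi\right),
\end{split}
\end{equation}
where $W=\n\cH+\oRic(\nu)^\top$.
\end{lma}

\begin{proof}
The first formula is the chain rule. Since $\on_{\p_s}\nu=\n V$, we have $\p_sy=VD_\nu\psi+\p_{\n V}\psi$. Differentiating the first formula, we see that $\Delta y$ is the sum over $i$ in \eqref{e-psi} plus $HD_\nu\psi+\p_{\Delta\nu}\psi$. By the Codazzi equation, $\Delta\nu=\n H+\oRic(\nu)^\top+|A|^2\nu$. Finally $\p_\nu\psi=y$ by homogeneity.
\end{proof}

The next lemma is a form of the estimate in \cite[Section 3]{G}. We include the proof to show that a lower bound for $\alpha$ is not needed.

\begin{lma}\label{l-global}
Consider a region where $|\tau|\le B$ and where $\alpha$, $\on\log\alpha$, $\on\bT$, $\on^2\bT$, $\oRic$, $\cH$, $\on\cH$ are bounded. Put $\phi_\pm=e^{\lambda(B\pm u)}$ and $f_\pm=\log\kappa+\phi_\pm$. There are $C,\lambda_0$ depending only on $n$ and these bounds such that, for $\lambda\ge\lambda_0$,
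$$
Lf_\pm\le C\kappa|\n f_\pm|-\kappa^2\qquad\text{wherever }\kappa\ge2.
$$
\end{lma}

\begin{proof}
Since $\on\tau=-\alpha^{-1}\bT$, \eqref{e-Lf} gives $|Lu|\le C\alpha^{-1}\kappa^2$. So for $\kappa\ge2$,
\begin{equation}\label{e-phi}
L\phi_\pm\le\lambda\alpha^{-1}\phi_\pm\kappa^2\left(C-\tfrac34\lambda\alpha^{-1}\right),\qquad |\n\phi_\pm|\le\lambda\alpha^{-1}\phi_\pm\kappa .
\end{equation}
Let $P=|\n\log\kappa|$. Lemma \ref{l-psi} with $\psi(v)=-\la\bT,v\ra$ gives
$$
L\log\kappa\le-|A|^2+P^2+2C\kappa|A|+C\kappa^2,\qquad P\le|A|+C\kappa .
$$
With $x=|A|-C\kappa$ we have $P^2-x^2\le2P(P-x)\le4C\kappa P$. Hence, with a new constant, $L\log\kappa\le C\kappa P+C\kappa^2$. Since $P\le|\n f_\pm|+|\n\phi_\pm|$, we obtain
$$
Lf_\pm\le C\kappa|\n f_\pm|+\kappa^2\left[C+\lambda\alpha^{-1}\phi_\pm\left(C-\tfrac34\lambda\alpha^{-1}\right)\right].
$$
Now $\phi_\pm\ge1$ and $\alpha^{-1}$ has a positive lower bound, so the bracket is at most $-1$ for large $\lambda$.
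\end{proof}

We shall use the following standard facts. In coordinates $(x^0,\bx)$ in which $x^0$ is a time function and $\p_0$ is timelike, graphs $x^0=u(\bx,s)$ form a flow if and only if
\begin{equation}\label{e-graph}
u_s=g^{ij}(\bx,u,\p_\bx u)\,u_{ij}+b(\bx,u,\p_\bx u).
\end{equation}
Here $g^{ij}$ is the inverse of the induced metric, and the coefficients are smooth where the graph is spacelike. If $u$ and $\kappa$ are bounded, the equation is uniformly parabolic. The H\"older estimate for the gradient and the Schauder estimates (\cite[Chapters IV, VI]{LSU}, \cite[Chapters IV, XII]{Li}) then give
\begin{equation}\label{e-reg}
|\p_\bx^{m+1}u|\le C_m(1+s^{-m/2})
\end{equation}
on smaller balls. If the initial function has bounded derivatives of all orders, the term $s^{-m/2}$ can be omitted. The latter estimates hold up to the boundary for smooth Dirichlet data which are compatible to all orders.

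\subsection{The interior estimate}

\begin{thm}\label{t-interior}
Let $N$ be globally hyperbolic, with a time function $\tau$ and a spacelike Cauchy hypersurface $\Sigma$. Let $K\subset Q\subset N$ be compact, and let $K'$ be a compact neighborhood of $J(K)\cap\Sigma$ in $\Sigma$. Then there is a constant $C$ with the following property. Let $\bF:M\times[0,s_0]\to N$ be any flow such that $\mathcal P=\bF^{-1}(J(K'))$ is compact and $\bF(\mathcal P)\subset Q$. If $\kappa_0\ge1$ is an upper bound for $\kappa$ on $\mathcal P\cap\{s=0\}$, then
$$
\kappa\le C\left(1+\min\{\kappa_0,s^{-1/2}\}\right)\qquad\text{on }\bF^{-1}(K).
$$
\end{thm}

\begin{proof}
Choose a smooth $\zeta\ge0$ on $\Sigma$, supported in $K'$ and equal to $1$ on $J(K)\cap\Sigma$. If $v$ is a future causal vector, the inextendible geodesic $\gamma_v$ with $\gamma_v'(0)=v$ meets $\Sigma$ exactly once, and transversally, say at $\gamma_v(\ell)$. Define
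$$
\chi(v)=-\zeta(\gamma_v(\ell))\,\la\gamma_v'(\ell),\bT\ra .
$$
By the implicit function theorem, $\chi$ is smooth up to and including the nonzero null vectors. It is nonnegative, homogeneous of degree one, and invariant under the geodesic flow. It vanishes over the complement of $J(K')$ and is positive over $K$. The future causal vectors over $Q$ with $\tn{v}=1$ form a compact set. So by homogeneity,
\begin{equation}\label{e-chi}
\begin{aligned}
\tn{D^i\p^j\chi}&\le C\,\tn{v}^{1-j}&&\text{over }Q,\quad i+j\le2,\\
\chi&\ge C^{-1}\tn{v}&&\text{over }K.
\end{aligned}
\end{equation}
Invariance means that $D_v\chi=0$ at $v$. Differentiating this identity and Euler's identity $\p_v\chi=\chi$, we get, at $v$,
$$
D^2_{v,v}\chi=0,\qquad \p_vD_v\chi=0,\qquad \p^2_{v,\,\cdot}\chi=0 .
$$
Let $y=\chi(\nu)$, and let $Y,Z$ be unit tangent vectors of $M_s$ at a point of $\mathcal P$. Decompose them as in \eqref{e-split}. The identities above eliminate the terms of highest order in $\kappa$, and \eqref{e-chi} gives
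\begin{gather*}
|D_Y\chi|\le C\kappa,\qquad |\p_Y\chi|\le y+C,\\
|D^2_{Y,Z}\chi|\le C\kappa^2,\qquad |\p_YD_Z\chi|\le C\kappa,\qquad |\p^2_{Y,Z}\chi|\le C.
\end{gather*}
Also $|W|\le C\kappa^2$. Hence, where $y\ge1$, Lemma \ref{l-psi} yields
$$
Ly\le-(y-C)|A|^2+Cy\kappa^2,\qquad |\n y|\le(y+C)|A|+C\kappa .
$$
Using $(b_1+b_2)^2\le(1+y^{-1})b_1^2+(1+y)b_2^2$, we deduce
\begin{align*}
L\log y&\le-(1-C/y)|A|^2+|\n\log y|^2+C\kappa^2,\\
|\n\log y|^2&\le(1+C/y)|A|^2+C\kappa^2 .
\end{align*}
Eliminating $|A|^2$, we find $C_1$ such that
\begin{equation}\label{e-key}
L\log y\le \frac{C_1}{y}|\n\log y|^2+C_1\kappa^2\qquad\text{wherever }y\ge C_1 .
\end{equation}

Let $\phi=e^{\lambda(B+u)}$ with $B=\max_Q|\tau|$. By \eqref{e-phi} we can fix $\lambda$ so that $L\phi\le-(C_1+2)\kappa^2$ at points of $\mathcal P$ where $\kappa\ge2$. Put $w=ye^\phi$. This function vanishes outside $\mathcal P$, and $w\le Cy\le C'\kappa$. At a spatial critical point of $w$ with $w>0$ we have $|\n\log y|=|\n\phi|\le C\kappa$. So the first term on the right of \eqref{e-key} is at most $\kappa^2$ once $w$ is large. Thus there is $C_2$ such that
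\begin{equation}\label{e-w}
L\log w\le-\kappa^2\le-C_2^{-1}w^2\qquad\text{wherever }\n w=0\text{ and }w\ge C_2 .
\end{equation}

Since $\mathcal P$ is compact, $w$ attains its maximum, and \eqref{e-w} shows that $w\le\max\{C_2,C\kappa_0\}$. Next consider $w/(1+s^{-1/2})$, extended by zero to $s=0$. At a positive maximum we have $\n w=0$ and $L\log w\ge-1/(2s)$. So at that point either $w\le C_2$ or $w^2\le C_2/(2s)$. Hence $w\le C(1+s^{-1/2})$ everywhere. Finally, $\kappa\le Cw$ on $\bF^{-1}(K)$ by \eqref{e-chi}.
\end{proof}

Note that $C$ depends only on $n$, the constants in \eqref{e-chi}, and the bounds on $Q$ for the quantities listed in Lemma \ref{l-global}.

\section{Short time existence}\label{s-short}

\subsection{The approximating problems}\label{ss-approx}

Let $N$ be globally hyperbolic and let $M_0\cong M$ be an embedded achronal spacelike hypersurface. We recall some causal theory from \cite[Chapter 14]{ON} and \cite{BEE}. The hypersurface $M_0$ is acausal, and a nonconstant future causal curve from $M_0$ enters $I^+(M_0)$ immediately. The set $\cD=\cD(M_0)$ is open, causally convex and globally hyperbolic, with Cauchy hypersurface $M_0$. If $K$ is compact, then $J(K)$ is closed, and if also $K\subset\cD$, then $J(K)\cap M_0$ is compact. The distance $d$ is continuous. Hence $\delta$ is lower semicontinuous on $N$. On $\cD\setminus M_0$ it is realized by geodesics normal to $M_0$, and it is continuous on $\cD$.

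By Bernal--S\'anchez \cite{BeS} we can write
$$
\cD=\R\times M,\qquad G=-\alpha^2dt^2+g_t,\qquad M_0=\{0\}\times M,
$$
where all slices are Cauchy hypersurfaces of $\cD$. In this subsection, height and tilt refer to $t$.

Let $U_j\Subset U_{j+1}$ be smooth domains exhausting $M$, with $U_j=M$ if $M$ is compact. Choose $\zeta_j\in C_c^\infty(\cD)$ equal to $1$ near $\{0\}\times\p U_j$ and vanishing on $\R\times U_{j-1}$. Its support may be taken in any prescribed neighborhood of $\{0\}\times\p U_j$. Put
$$
\cH_j(t,x)=\cH(t,x)+\zeta_j(t,x)\,(H_{M_0}-\cH)(0,x).
$$
Consider the equation \eqref{e-graph} for $\cH_j$ on $\overline U_j$, with zero initial and boundary values. Near $\p U_j$ the zero function is a stationary solution, so the data are compatible to all orders. Let $u_j$ be the smooth spacelike solution, $[0,S_j)$ its maximal interval of existence, and $\bF_j(x,s)=(u_j(x,s),x)$.

\begin{lma}\label{l-dirichlet}
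If $S_j<\infty$, then $u_j$ is unbounded.
\end{lma}

\begin{proof}
Suppose $|u_j|\le B$. By subsection \ref{ss-setup}, the solution extends past $S_j$ if $\kappa$ is bounded. Let $f_\pm$ be as in Lemma \ref{l-global}. It suffices to show that, for a large fixed $\lambda$ and all $s'<S_j$, we have $\kappa<2$ at a maximum point of $\max\{f_+,f_-\}$ on $\overline U_j\times[0,s']$.

Suppose $\kappa\ge2$ at such a point. Then $s>0$, and by Lemma \ref{l-global} the point lies on $\p U_j$. There $f_+=f_-$, so both functions have a maximum. Let $e$ be the inward unit conormal. The vectors $\n u_j$ and $\bT^\top$ are multiples of $e$. From $e(f_\pm)\le0$ we get
$$
\lambda\alpha^{-1}\sqrt{\kappa^2-1}\le-e(\log\kappa)\le|A(e,e)|+C\kappa .
$$
On the boundary $H=\cH_j$, so $A(e,e)=\cH_j+\la\mathbf H_{\p U_j},\nu\ra$, where $\mathbf H_{\p U_j}$ is the mean curvature vector of the fixed submanifold $\{0\}\times\p U_j$ of $N$. Thus $|A(e,e)|\le C\kappa$ with $C$ independent of $\lambda$. This is a contradiction for large $\lambda$.
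\end{proof}

The next result reduces existence to a $C^0$ estimate.

\begin{prop}\label{p-limit}
Let $0<S\le\infty$. Suppose that for each $s_0<S$ there is a closed set $Z\subset N$ such that:
\begin{enumerate}
\item[(i)] for all large $j$, $\bF_j(x,s)\in Z$ whenever $s\le s_0$ and $s<S_j$;
\item[(ii)] $Z\cap J(K)$ is a compact subset of $\cD$ for each compact $K\subset M_0$.
\end{enumerate}
Then a subsequence of $\bF_j$ converges smoothly on compact subsets of $M\times[0,S)$ to a flow from $M_0$ by spacelike Cauchy hypersurfaces of $\cD$.
\end{prop}

\begin{proof}
Fix $s_0<S$. The $t$-lines are timelike, so over a compact set $K_0\subset M_0$ the graphs lie in the compact set $K=Z\cap J(K_0)\subset\cD$. Taking $K_0=\overline U_j$ and using Lemma \ref{l-dirichlet}, we get $S_j>s_0$ for large $j$.

Now fix $K_0$. Let $K'$ be a compact neighborhood of $J(K)\cap M_0$ in $M_0$, and let $Q=Z\cap J(K')$. For large $j$ we have $\cH_j=\cH$ near $Q$ and $K'\subset U_j$. As $M_0$ is acausal, $J(K')$ does not meet $\{0\}\times\p U_j$. So $\bF_j^{-1}(J(K'))$ is a compact subset of $U_j\times[0,s_0]$. Theorem \ref{t-interior}, applied in $\cD$, bounds the tilt on $K_0\times[0,s_0]$ independently of $j$. Hence all derivatives of $u_j$ are locally bounded up to $s=0$. A diagonal subsequence converges to a smooth spacelike solution $u$ on $M\times[0,S)$.

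Let $(t,x(t))$, $t\in\R$, be an inextendible causal curve in $\cD$. Let $p=(0,x(0))$ and $s\le s_0$. If $0\le t\le u(x(t),s)$, then $(u(x(t),s),x(t))$ lies in the compact set $Z\cap J(p)$, so $t$ is bounded. Hence $t-u(x(t),s)$ is positive for large $t$. Likewise it is negative for large $-t$. Its derivative is positive at each zero, because $M_s$ is spacelike. So the curve meets $M_s$ exactly once.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}

Assume the hypotheses of the theorem. The function $r$ in \eqref{e-r} satisfies $r'=\beta(r)$. For $j>1/S$ put
$$
r_j(s)=r\left((1+j^{-1})s+j^{-1}\right),
$$
so that $r_j'>\beta(r_j)$. Choose $\zeta_j$ with support in $\{\delta<r_j(0)\}$. Fix $s_0<s_1<S$. We consider only those $j$ for which $r_j(s_0)$ is defined and at most $r(s_1)$, and only times $s\le s_0$ with $s<S_j$.

\begin{lma}\label{l-distance}
We have $\delta(\bF_j(x,s))<r_j(s)$.
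\end{lma}

\begin{proof}
Otherwise there is a first time $s'>0$ at which some point $q=\bF_j(x,s')$ has $\delta(q)=r_j(s')=:\ell<a$. Then $x$ is an interior point and $\cH_j(q)=\cH(q)$. Reversing the time orientation and the sign of $\cH$ if necessary, we may assume $q\in I^+(M_0)$. Let $\gamma:[0,\ell]\to N$ be a unit speed normal geodesic from $M_0$ to $q$ which realizes $\delta(q)$.

We use Calabi's device. For small $\eta>0$ the function $f=\eta+d(\gamma(\eta),\cdot)$ is smooth near $q$. It satisfies $f\le\delta$, with equality at $q$. So $f-r_j(s)$ has a local maximum at $(x,s')$ among times $s\le s'$. At that point $\nu=-\on f=\gamma'(\ell)$ and $Lf\ge r_j'(s')$.

Along $\gamma$, the mean curvature $\theta$ of the level sets of $f$ satisfies the Raychaudhuri inequality $\theta'\le-\theta^2/n+nk^2$. Hence $\theta(\ell)\le nk\coth(k(\ell-\eta))$. By \eqref{e-Lf},
$$
r_j'(s')\le Lf=-\cH(q)+\theta(\ell)\le\beta(\ell-\eta).
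$$
Letting $\eta\to0$ contradicts $r_j'>\beta(r_j)$.
\end{proof}

Let $Z$ be the closure in $N$ of the set of all the points $\bF_j(x,s)$ under consideration. Then $Z\subset\overline\cD\cap\{\delta\le r(s_1)\}$. By hypothesis (i), $Z\cap J(K)$ is compact for each compact $K\subset M_0$. It remains to keep this set away from the Cauchy horizon.

\begin{lma}\label{l-horizon}
We have $Z\cap J(K)\subset\cD$ for each compact $K\subset M_0$.
\end{lma}

\begin{proof}
By symmetry it is enough to treat $J^+(K)$. Suppose the compact set $(Z\cap J^+(K))\setminus\cD$ is nonempty, and let $q$ be a point where a time function of $N$ attains its maximum on it. Then $q$ belongs to $\mathcal W=I^+(M_0)\setminus\cD$. Since $\cD$ is causally convex, $J^+(\mathcal W)\subset\mathcal W$. So the open set $I^+(\mathcal W)$ misses $\overline\cD$, and hence misses $Z$.

\emph{Step 1.} There is an inextendible causal curve through $q$ which misses $M_0$. Near $q$ it lies in $\mathcal W$. Since $q\notin I^+(\mathcal W)$, its part just before $q$ is a future null geodesic $\gamma:[-1,0]\to\mathcal W$ with $\gamma(0)=q$. Let $p=\gamma(-\e)$, where $0<\e<1$. We claim that
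\begin{equation}\label{e-cone}
J^+(p)\cap Z\subset\gamma([-\e,0]).
\end{equation}
Indeed, a point of the left side is not in $I^+(\gamma(-1))$, so it lies on the prolongation of the geodesic $\gamma$ from $p$. It cannot lie beyond $q$, by the choice of $q$.

\emph{Step 2.} Take normal coordinates $(x^0,\bx)$ centered at $p$, using a fixed orthonormal frame field near $q$. Write $\theta=x^0$, $z=\theta^2-|\bx|^2$, and let $X$ be the radial vector field. By the Gauss lemma, $\on z=-2X$ and $\la X,X\ra=-z$. Since $\on_XX=X$, the symmetric tensor $E=\on^2z+2G$ satisfies $E(X,\cdot)=0$. It also vanishes at $p$. Let $m=2n+1$, $0\le\sigma\le1$, and
$$
f=z+\sigma\theta^m,\qquad R_\sigma=\{0\le\theta\le\theta_0,\ f\ge0\}.
$$
Suppose $\sigma>0$. Consider a point of a flow at which $0<\theta\le\theta_0$, $f=0$ and $\n f=0$. We compute $Lf$ there. Below, $o(1)$ tends to zero with $\theta_0$, uniformly in $\sigma$ and in $p$ near $q$.

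We have $|\bx|=O(\theta)$ and $\on f=-2X+\sigma m\theta^{m-1}\on\theta=O(\theta)$. Since $z=-\sigma\theta^m$ and $X(\theta)=\theta$,
$$
\mu^2:=-\la\on f,\on f\ra=4(m-1)\sigma\theta^m(1+o(1)).
$$
Thus $\nu=\pm\on f/\mu$ and $\nu(f)=o(1)$. Write $\on^2f=-2G+B$, where
$$
B=E+\sigma m\theta^{m-1}\on^2\theta+\sigma m(m-1)\theta^{m-2}d\theta\otimes d\theta .
$$
Then $\operatorname{tr}_GB=o(1)$. Evaluate the three terms of $B$ on $(\nu,\nu)$. The first gives $O(\sigma^2\theta^{2m-2}\mu^{-2})=o(1)$, because $E(X,\cdot)=0$. The second gives $O(\sigma\theta^{m+1}\mu^{-2})=o(1)$. The third gives $m+o(1)$, because $d\theta(\on f)=-2\theta(1+o(1))$. By \eqref{e-Lf},
\begin{equation}\label{e-barrier}
Lf=2n-\operatorname{tr}_GB-B(\nu,\nu)+o(1)=-1+o(1)<0
\end{equation}
if $\theta_0$ is small.

\emph{Step 3.} We have $\delta(q)>0$ and $r_j(0)\to0$, and each $\zeta_j$ has compact support in $\cD$. So $q$ has a neighborhood in $I^+(M_0)$ on which $\cH_j=\cH$ for all $j$. Fix $\theta_0$ so small that, for all $p$ near $q$, the set $R_1$ lies in this neighborhood and \eqref{e-barrier} holds. Then fix $\e$ so small that $p$ is such a point and $0<\theta(q)<\theta_0$. By \eqref{e-cone}, the compact set $R_0\cap\{\theta=\theta_0\}$ misses $Z$. So we can fix $\sigma>0$ such that $R_\sigma\cap\{\theta=\theta_0\}$ misses $Z$.

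The initial and boundary values of $\bF_j$ lie in $M_0$, outside $R_\sigma$. Suppose $\bF_j$ meets the compact set $R_\sigma$, and consider a point of first contact. There $\theta<\theta_0$. Also $\theta>0$, because $R_\sigma\cap\{\theta=0\}=\{p\}$ and $p\notin\cD$. So at this point $f=0$, $\n f=0$ and $Lf\ge0$, contrary to \eqref{e-barrier}. Hence no $\bF_j$ meets $R_\sigma$. But $z(q)=0$ and $0<\theta(q)<\theta_0$, so $q$ is an interior point of $R_\sigma$. This contradicts $q\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemma \ref{l-horizon}, Proposition \ref{p-limit} applies and gives the flow. Estimate \eqref{e-r} follows from Lemma \ref{l-distance}. The sharpness of $S$ is proved in subsection \ref{ss-sharp}.
\end{proof}

\subsection{Proof of Theorem \ref{t-short}}

Since $A$ may be unbounded, the map $\bX$ need not be an immersion on any uniform interval. We use instead $\bY(t,p)=\Phi_t(\bX_0(p))$, where $\Phi_t$ is the local flow of the vector field $\bT$.

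\begin{lma}\label{l-tube}
Assume {\rm(i)} and {\rm(ii)} of Theorem \ref{t-short}. There are $b=b(n,a,c,v_0)\in(0,a)$ and $\Lambda=\Lambda(v_0)$ such that $\bY$ is a local diffeomorphism from $\widetilde N=(-b,b)\times M$ to $N$ with image in $\Omega$, and
\begin{equation}\label{e-tube}
\begin{gathered}
\Lambda^{-2}(dt^2+g_0)\le\bY^*G_E\le\Lambda^2(dt^2+g_0),\\
|\bv|_{g_0}\le\Lambda|v^0|\quad\text{whenever $v^0\p_t+\bv$ is causal for $\bY^*G$.}
\end{gathered}
\end{equation}
\end{lma}

\begin{proof}
Let $\omega=\bX_0^*\bT^\flat$, so that $|\omega|_{g_0}\le v_0$. At $t=0$, for $v=v^0\p_t+\bv$,
\begin{align*}
\bY^*G(v,v)&=|\bv|^2+2v^0\omega(\bv)-(v^0)^2,\\
\bY^*G_E(v,v)&=|\bv|^2+\omega(\bv)^2+(v^0-\omega(\bv))^2 .
\end{align*}
The Lie derivatives of $G$ and $G_E$ along $\bT$ are bounded by $C\tn{\on\bT}$. By Gronwall's inequality there are $\Lambda$ and $b$ such that \eqref{e-tube} holds along any $t$-line as long as $|t|\le 2b$, $\bY$ is defined, and $\tn{\on\bT}<c+1$. We may assume $\Lambda(1+\Lambda)b\le a/2$.

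Fix $p\in M$ and consider the compact sets
$$
\cC_{t_1}=\{(t,x):0\le t\le t_1,\ d_{g_0}(p,x)\le2\Lambda(2b-t)\}.
$$
Let $t_*>0$ be the supremum of those $t_1\le b$ for which $\bY$ is defined on $\cC_{t_1}$ and $\tn{\on\bT}<c+1$ on its image. Let $t_1<t_*$, and let $q\in\cC_{t_1}$ with $t(q)>0$. By \eqref{e-tube}, past causal curves from $q$ stay in $\cC_{t_1}$ until they reach $\{t=0\}$, and they are uniformly Lipschitz in $t$. By the Arzel\`a--Ascoli theorem and the upper semicontinuity of length, there is a longest one. It is a timelike geodesic normal to $\{t=0\}$, of length at most $\Lambda(1+\Lambda)b\le a/2$. Hence
$$
\bY(\cC_{t_1})\subset\bX\left([0,a/2]\times\overline B_{g_0}(p,4\Lambda b)\right).
$$
The right side is a compact subset of $\Omega$ which does not depend on $t_1$. So $\bY$ is defined on $\cC_{t_*}$ and maps it into $\Omega$, where $\tn{\on\bT}\le c$. By openness, $t_*=b$. The same argument applies for $t\le0$.
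\end{proof}

\begin{proof}[Proof of Theorem \ref{t-short}]
(a) Pull back $G$, $G_E$, $\bT$ and $\cH$ to $\widetilde N$. By \eqref{e-tube} and the completeness of $g_0$, the $t$-slices are spacelike Cauchy hypersurfaces. The $t$-lines are timelike with unit speed, so $|t|\le\delta$. By \eqref{e-tube} again, hypothesis (i) of Theorem \ref{t-main} holds with $b$ in place of $a$. Hypothesis (ii) holds with $nk^2=h=c$. We obtain a flow by Cauchy hypersurfaces of $\widetilde N$. These are graphs $t=w(p,s)$ with $w$ smooth and $|w|\le r(s)\le C\sqrt s$ on $[0,\e]$. Take $\bF(p,s)=\bY(w(p,s),p)$.

(b) We apply Theorem \ref{t-interior} in charts of uniform size. Let $q\in\widetilde N$ with $|t(q)|\le b/4$. Identify $T_q\widetilde N$ with Minkowski space by an orthonormal frame containing $\bT$, and let $B_R$ denote Euclidean balls about the origin. If $E$ is parallel along a geodesic $\gamma$, then
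$$
\left|(\tn{E}^2)'\right|=4\left|\la E,\bT\ra\la E,\on_{\gamma'}\bT\ra\right|\le4c\,\tn{\gamma'}\,\tn{E}^2 .
$$
Apply this first to $E=\gamma'$. We find $R>0$, independent of $q$, such that $\exp_q$ is defined on $B_R$ and parallel transport along rays changes $\tn{\cdot}$ by at most a factor $2$. So the components of each $\on^m\oRm$ and $\on^m\cH$ in the radially parallel frame are bounded. The Jacobi equation in this frame and its derivatives now give the following, exactly as in the Riemannian case \cite{Ha}. After decreasing $R$, the map $\exp_q$ is a local diffeomorphism, and the pullback of $G$ is as close to the Minkowski metric as we wish. The pullback of $G_E$ is uniformly equivalent to the Euclidean metric, and all partial derivatives of the pullbacks of $G$ and $\cH$ are bounded. All constants are independent of $q$.

In particular $N_q=\{4|x^0|+|\bx|<R\}$ is globally hyperbolic, with time function $x^0$ and Cauchy hypersurface $\Sigma=\{x^0=0\}$. By \eqref{e-tube}, the pullback of $t$ satisfies
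\begin{equation}\label{e-dt}
|dt|\le C,\qquad dt(v)\ge C^{-1}|v|\quad\text{for future causal }v.
\end{equation}
Let $0<\eta'\le\eta$ be small, and choose $\e$ so that $|w|\le\eta'$ on $[0,\e]$. Let $q$ be any point of the flow, and put $K=\overline B_\eta$ and $K'=\Sigma\cap\overline B_{4\eta}$. By \eqref{e-dt}, the set $J(K')\cap\{|t|\le\eta'\}$ lies in $Q=\overline B_{C_1\eta}$ for some uniform $C_1\ge1$. Also by \eqref{e-dt}, over $\{|\bx|<2C_1\eta\}$ the preimage of each $M_s$ is a graph with $|x^0|\le C(\eta'+|\bx|)$. Fix $\eta$ so that $Q$ and these graphs lie in $N_q$. Then fix $\eta'$ so that the graphs over $\{|\bx|\le\eta'\}$ lie in $K$.

Theorem \ref{t-interior} applies to these graphs, with $\kappa_0\le Cv_0$. Its constant is independent of $q$. Indeed, we may use the same $\zeta$ in every chart, and then the constants in \eqref{e-chi} are uniform by the smooth dependence of causal geodesics, parametrized by $x^0$, on their initial data. So $\kappa\le C$ over $\{|\bx|\le\eta'\}$, and \eqref{e-reg} gives $|\n^mA|\le C_ms^{-(m+1)/2}$ at $q$. If all $\n^mA$ are bounded on $M_0$, then the initial graphs have uniformly bounded derivatives, and we obtain $|\n^mA|\le C_m$.

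By \eqref{e-tube} and the tilt bound, the induced metrics satisfy $g(s)\ge C^{-1}g_0$, so they are complete. We have $\p_s\bF=w_s\bT$ and $\kappa w_s=V$. Write $w_s\bT^\top=\bF_*\xi$. The field $\xi$ is smooth on $M\times[0,\e]$, and $|\xi|_{g_0}\le C|V|\le Cs^{-1/2}$. This bound is integrable in $s$, so $-\xi$ generates diffeomorphisms of $M$ for $0\le s\le\e$. Composing $\bF$ with them gives a solution of \eqref{e-mcf}.
\end{proof}

\section{Long time existence}\label{s-long}

Corollary \ref{c-complete} follows from Theorem \ref{t-main} with $a=S=\infty$ and the next lemma. The lemma is a variant of the known relation between geodesic completeness and finite compactness; see \cite{Be,HR}. We give a short proof of the form we need.

\begin{lma}\label{l-finite}
If $N$ is globally hyperbolic and timelike geodesically complete, then hypothesis {\rm(i)} of Theorem \ref{t-main} holds with $a=\infty$.
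\end{lma}

\begin{proof}
The set $J^+(K)\cap\{\delta\le r\}$ is closed. Suppose it contains a sequence $q_j$ leaving every compact set. Causal curves from $K$ to $q_j$ cross the boundary of a fixed compact neighborhood of $K$ at points $x_j$. We may assume $x_j\to x\in J^+(K)\setminus K$, and then $x\in I^+(M_0)$. Choose a future timelike curve $c:[0,1]\to I^-(x)$ with $c(0)\in M_0$.

For large $j$, the function $f_j(t)=d(c(t),q_j)$ is nonincreasing, with values in $(0,r]$. So it is differentiable at some $t_j\in(0,1)$ with $|f_j'(t_j)|\le r$. Let $w_j$ be the initial unit vector of a maximal geodesic from $c(t_j)$ to $q_j$. Vary this geodesic by moving its initial point along $c$. The lengths of the varied curves are at most $f_j(t)$, with equality at $t_j$. The first variation formula therefore gives $f_j'(t_j)=\la c'(t_j),w_j\ra$. So the $w_j$ lie in a compact set of unit timelike vectors. By completeness, the points $q_j=\exp(f_j(t_j)w_j)$ lie in a compact set, a contradiction. The case of $J^-(K)$ is symmetric.
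\end{proof}

In the following proofs, flows on consecutive time intervals are joined together. The junctions are smooth, because each piece is smooth on its closed interval and the equation determines all $s$-derivatives. Each continuation is taken to have length $1$, or at least half the supremum of the available lengths. It is then enough to bound the available length from below as long as $s$ is bounded and the flow stays in a slab.

\begin{proof}[Proof of Theorem \ref{t-long}(a)]
Here $\cD=N$. Let $M_0\subset\{\tau_1\le\tau\le\tau_2\}$. Choose $\eta>0$ such that $Z=\{\tau_1-2\eta\le\tau\le\tau_2+2\eta\}$ is a slab, and let $\Lambda>\sup_Z\alpha^{-1}|H_\tau-\cH|$. In subsection \ref{ss-approx}, take the $\zeta_j$ with support in $\{\tau_1-\eta<\tau<\tau_2+\eta\}$. At a spatial critical point of $\tau\circ\bF_j$ we have $\nu=\bT$, and \eqref{e-Lf} gives $L\tau=\alpha^{-1}(H_\tau-\cH_j)$. Considering a first point of equality, we get
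$$
\tau_1-\eta-\Lambda s<\tau\circ\bF_j<\tau_2+\eta+\Lambda s\qquad\text{for }s\le\eta/\Lambda .
$$
Since $Z$ is bounded by Cauchy hypersurfaces, $Z\cap J(K)$ is compact for compact $K$. So Proposition \ref{p-limit} gives a flow in $Z$ on $[0,\eta/\Lambda)$. This time depends only on $\tau_1,\tau_2$, and we iterate. If $\tau_\pm=\pm\infty$ and $\Lambda$ is uniform, the displayed estimate holds for all $s$, and Proposition \ref{p-limit} applies with $S=\infty$.
\end{proof}

For part (b) we recall two facts about solutions of \eqref{e-mcf} from \cite[Lemmas 3.2, 3.4]{T}. First,
\begin{equation}\label{e-V}
\p_sg=2VA,\quad \p_su=\alpha^{-1}\kappa V,\quad LV=-\left(|A|^2+\oRic(\nu,\nu)+\nu(\cH)\right)V.
\end{equation}
Second, assume (B), and suppose that on a compact time interval the solution is complete, lies in a slab, and has $\kappa$ and all $\n^mA$ bounded. Then there is a proper function $\eta\ge0$ on $M$ with $|\n\eta|+|\n^2\eta|$ uniformly bounded. Consequently, if $f$ is bounded and $Lf\le C|\n f|$ wherever $f>c_0$, then $f$ is at most the larger of $c_0$ and its initial supremum. To see this, apply the maximum principle to $f-\e(\eta+C's)$ with $C'$ large, and let $\e\to0$.

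\begin{proof}[Proof of Theorem \ref{t-long}(b)]
Consider a complete hypersurface in a slab, with $\kappa\le v_0$ and $\alpha\ge\alpha_0>0$. Along a normal geodesic $\gamma$ put $v=-\la\gamma',\bT\ra$. While $\gamma$ stays in a slightly larger slab,
$$
|v'|\le Cv^2,\qquad |(\log\alpha)'|+|\rho'|\le Cv,\qquad \tau'=v/\alpha .
$$
So, as in \cite[Lemma 2.13]{T}, these geodesics exist for $|t|<a$, stay in the larger slab, and satisfy $v\le2v_0$ and $\alpha\ge\alpha_0/2$. Here $a$ depends only on the slabs, $v_0$ and $\alpha_0$. Theorem \ref{t-short}(b) gives a solution for a time depending only on the same data. Its final hypersurface satisfies hypotheses of the same kind. Iterating, we obtain a solution on an interval $[0,s_*)$.

Suppose $s_*<\infty$ and the image lies in a slab. Fix $s_1\in(0,s_*)$. Apply the maximum principle above to the function $f_+$ of Lemma \ref{l-global} on compact subintervals of $[s_1,s_*)$. It shows that $\kappa$ is bounded on $M\times[s_1,s_*)$. Then \eqref{e-V} gives $LV^2\le CV^2$, so $V$ is bounded too. Since $|\p_s\log\alpha|\le C\kappa|V|$, the lapse has a positive lower bound along the flow. Thus the lengths of the steps are bounded below, contradicting $s_*<\infty$.
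\end{proof}

\section{Convergence}\label{s-conv}

\begin{proof}[Proof of Theorem \ref{t-conv}]
As in the last proof, Lemma \ref{l-global} gives $\kappa\le C$ on $M\times[0,\infty)$. We use the curvature estimate of Ecker--Huisken \cite{EH} in the form \cite[Lemma 3.7]{T}. It bounds each $|\n^mA|$ in terms of $\sup\kappa$, the bounds on the derivatives of $\oRm$ and $\cH$, and the initial data, independently of the length of the time interval. So $|\n^mA|\le C_m$ on $M\times[0,\infty)$.

By \eqref{e-V} and the maximum principle, $V\ge0$. Since $\alpha$ and $u$ are bounded and $\p_su=\alpha^{-1}\kappa V$,
\begin{equation}\label{e-int}
\int_0^\infty V(p,s)\,ds\le C\qquad\text{for all }p\in M.
\end{equation}
From $\p_sg=2VA$ we conclude that $C^{-1}g_0\le g(s)\le Cg_0$ for all $s$.

Fix $p\in M$ and $s\ge1$. Pull back the equation for $V$ by the exponential map of $g(s)$ at $p$. On a ball of fixed radius and on the interval $[s-1,s+1]$, it is a uniformly parabolic linear equation whose coefficients have uniformly bounded derivatives. The Schauder estimates and the Harnack inequality \cite{Li} give
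$$
\sup_{B_{g(s)}(p,r_0)}|\n^mV|(\cdot,s)\le C_m\,V(p,s+1),
$$
with $r_0$ and $C_m$ independent of $p$ and $s$. These balls contain a fixed neighborhood $U$ of $p$. By \eqref{e-int},
$$
\int_0^\infty\sup_U|\n^mV|\,ds<\infty\qquad\text{for all }m\ge0 .
$$
The same then holds for $\n^m\p_sg$, so $g(s)$ converges smoothly on compact subsets of $U$.

Since $\tn{\p_s\bF}\le CV$, the function $\rho\circ\bF$ is bounded on $U\times[0,\infty)$. So $\bF(U\times[0,\infty))$ lies in a compact set, and $\bF(\cdot,s)$ converges uniformly on $U$. By the Gauss formula, the bounds on $\kappa$, $\n^mA$ and $g(s)$ give local bounds for all derivatives of $\bF(\cdot,s)$. Hence the convergence is smooth. The limit metric is equivalent to $g_0$, so the limit is a complete spacelike immersion. Finally, $V(p,s)$ converges as $s\to\infty$, and its limit is zero by \eqref{e-int}.
\end{proof}

\section{Examples}\label{s-ex}

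\subsection{The existence time is sharp}\label{ss-sharp}

Let $N_k$ be Minkowski space if $k=0$, and de Sitter space of curvature $k^2$ if $k>0$. Then $\oRic(w,w)=-nk^2$ for unit timelike $w$. Fix $o\in N_k$ and let $\varrho=d(o,\cdot)$. On $I^+(o)$ the metric is $-d\varrho^2+\sn^2(\varrho)\,g_{\mathbb H^n}$, where $\sn(\varrho)=k^{-1}\sinh(k\varrho)$, or $\sn(\varrho)=\varrho$ if $k=0$. For $a<\infty$ and $\e>0$ take
$$
N=N_k\setminus\{\varrho\ge a+\e\},\qquad M_0=\{\varrho=\e\},\qquad \cH=-h .
$$
The set $N$ is an open past set, so it is globally hyperbolic. We have $\cD=\{0<\varrho<a+\e\}$, and $\delta=\varrho-\e$ to the future of $M_0$. By Lemma \ref{l-finite} applied in $N_k$, the hypotheses of Theorem \ref{t-main} hold.

Let $\Theta(\varrho)=\int_0^\varrho dt/\beta(t)$. We claim that every flow $\bF$ from $M_0$ by Cauchy hypersurfaces of $\cD$, defined on $[0,s_0]$, satisfies $s_0<\Theta(a+\e)$. Since $\Theta(a+\e)\to S$ as $\e\to0$, this proves the last assertion of Theorem \ref{t-main}.

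The set $J^+(o)$ lies in a chart in which $G=-dt^2+e^{2kt}d\bx^2$ and $o$ is the origin. We first check that $\bF:M\times[0,s_0]\to N_k$ is proper. Suppose $\bF(p_j,s_j)\to q$ and $s_j\to s$. The $t$-line through $q$ meets $\cD$, so it crosses $M_s$ transversally at a point $\bF(p,s)$. By the implicit function theorem, the $t$-line through $\bF(p_j,s_j)$ crosses $M_{s_j}$ at a point $\bF(p_j',s_j)$ with $p_j'\to p$. It crosses only once, so $p_j=p_j'\to p$.

In a warped product $-dt^2+\varphi(t)^2g$, a primitive of $\varphi$ has Hessian $-\varphi'G$. Let $\theta=\int_0^te^{kt'}dt'$ and $Y=\int_0^\varrho\sn$. By \eqref{e-Lf} and $\nu(\varrho)\ge1$,
$$
L\theta\ge0,\qquad LY\ge n\sn'+h\sn .
$$
Now $d\Theta/dY=(n\sn'+h\sn)^{-1}$ is nonincreasing. So $\Theta$ is a concave function of $Y$, and $L\Theta\ge1$. The function $\theta$ is nonnegative and proper on $J^+(o)$. Hence, for $\eta>0$, the function $f=\Theta-(1-\eta)s+\eta\theta$ attains its minimum on $M\times[0,s_0]$. As $Lf>0$, it does so at $s=0$, and therefore $f\ge0$. Letting $\eta\to0$ gives $s\le\Theta(\varrho)<\Theta(a+\e)$ on $M_s$, as claimed.

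\subsection{The bounds on $\oRic$ and $\cH$ cannot be omitted}\label{ss-necessary}

Let $B_j\subset\R^n$ be disjoint balls going to infinity, with centers $\bx_j$ and radii $R_j$ to be chosen. Let $\varphi$ be a smooth function which equals $j$ on $B_j$ and vanishes on a sequence of spherical shells $\{\ell_j\le|\bx|\le\ell_j+3\}$ with $\ell_j\to\infty$. On $N=(-1,1)\times\R^n$ consider either
$$
G=-dt^2+e^{2\varphi(\bx)t}d\bx^2,\quad \cH=0,\qquad\text{or}\qquad G=-dt^2+d\bx^2,\quad \cH=-n\varphi .
$$
Let $M_0=\{t=0\}$. No causal curve crosses a shell, and $\delta=|t|$. So hypothesis (i) of Theorem \ref{t-main} holds with $a=1$. In the first case only the Ricci bound fails, and in the second only the bound on $\cH$.

A flow by Cauchy hypersurfaces is given by graphs $t=u(\bx,s)$ with $|u|<1$. Over $B_j$ the slices have $H-\cH=nj$. Hence, if $R_j$ is large enough,
$$
v=\tfrac12js-2R_j^{-2}|\bx-\bx_j|^2
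$$
and its vertical translates are strict subsolutions of \eqref{e-graph} on $B_j$, wherever their values lie in $(-1,1)$. We have $v\le u$ at $s=0$, and $v\le-1<u$ on $\p B_j$ for $s\le2/j$. If the flow existed up to time $2/j$, comparison would give $u(\bx_j,2/j)\ge1$, which is impossible. Since $j$ is arbitrary, there is no such flow on any time interval.

\begin{thebibliography}{99}

\bibitem{Aa} M. A. S. Aarons, \emph{Mean curvature flow with a forcing term in Minkowski space}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 205--246.

\bibitem{B1} R. Bartnik, \emph{Existence of maximal surfaces in asymptotically flat spacetimes}, Comm. Math. Phys. \textbf{94} (1984), 155--175.

\bibitem{B2} R. Bartnik, \emph{Regularity of variational maximal surfaces}, Acta Math. \textbf{161} (1988), 145--181.

\bibitem{BS} R. Bartnik and L. Simon, \emph{Spacelike hypersurfaces with prescribed boundary values and mean curvature}, Comm. Math. Phys. \textbf{87} (1982), 131--152.

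\bibitem{Be} J. K. Beem, \emph{Globally hyperbolic space-times which are timelike Cauchy complete}, Gen. Relativity Gravitation \textbf{7} (1976), 339--344.

\bibitem{BEE} J. K. Beem, P. E. Ehrlich and K. L. Easley, \emph{Global Lorentzian Geometry}, 2nd ed., Marcel Dekker, 1996.

\bibitem{BeS} A. N. Bernal and M. S\'anchez, \emph{Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions}, Lett. Math. Phys. \textbf{77} (2006), 183--197.

\bibitem{E1} K. Ecker, \emph{On mean curvature flow of spacelike hypersurfaces in asymptotically flat spacetimes}, J. Austral. Math. Soc. Ser. A \textbf{55} (1993), 41--59.

\bibitem{E2} K. Ecker, \emph{Interior estimates and longtime solutions for mean curvature flow of noncompact spacelike hypersurfaces in Minkowski space}, J. Differential Geom. \textbf{46} (1997), 481--498.

\bibitem{E3} K. Ecker, \emph{Mean curvature flow of spacelike hypersurfaces near null initial data}, Comm. Anal. Geom. \textbf{11} (2003), 181--205.

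\bibitem{EH} K. Ecker and G. Huisken, \emph{Parabolic methods for the construction of spacelike slices of prescribed mean curvature in cosmological spacetimes}, Comm. Math. Phys. \textbf{135} (1991), 595--613.

\bibitem{GV} G. Gentile and B. Vertman, \emph{Prescribed mean curvature flow of non-compact space-like Cauchy hypersurfaces}, arXiv:2202.02424.

\bibitem{G} C. Gerhardt, \emph{Hypersurfaces of prescribed mean curvature in Lorentzian manifolds}, Math. Z. \textbf{235} (2000), 83--97.

\bibitem{Ha} R. S. Hamilton, \emph{A compactness property for solutions of the Ricci flow}, Amer. J. Math. \textbf{117} (1995), 545--572.

\bibitem{K} K. Kr\"oncke, O. Lindblad Petersen, F. Lubbe, T. Marxen, W. Maurer, W. Meiser, O. C. Schn\"urer, \'A. Szab\'o and B. Vertman, \emph{Mean curvature flow in asymptotically flat product spacetimes}, arXiv:1903.03502.

\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

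\bibitem{LL} B. Lambert and J. D. Lotay, \emph{Spacelike mean curvature flow}, arXiv:1808.01994.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{ON} B. O'Neill, \emph{Semi-Riemannian Geometry with Applications to Relativity}, Academic Press, 1983.

\bibitem{T} L.-F. Tam, \emph{Prescribed mean curvature flow for noncompact hypersurfaces in Lorentz manifolds}, arXiv:2406.04667.

\bibitem{HR} \emph{A Hopf--Rinow-type theorem for globally hyperbolic spacetimes}, preprint, arXiv:2612.13819.

\end{thebibliography}

\end{document}
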